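\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\K}{\mathcal K}
\newcommand{\Q}{\mathcal Q}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{Colored Interlacing Triangles of Arbitrary Depth and the Circular Orthogonal Ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T_N(n)$ be the number of colored interlacing triangles of Aggarwal--Borodin--Wheeler with depth $N$ and $n$ colors. Blitvi\'c and Petrov showed that $T_2(n)/n!$ is a Genocchi median, and left the enumeration at higher depth open. We determine $T_N(n)$ up to a factor $1+o(1)$ as $n\to\infty$, for every fixed $N$:
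\[
T_N(n)\sim C_N\,n^{\binom N2}\rho_N^{\,n}\prod_{k=1}^N(kn)!.
\]
The rate $\rho_N$ comes from the partition function of the circular orthogonal ensemble, and $C_N$ is an explicit product of determinants of size at most $N$. For example, $\rho_3=(2\pi)^{-4}$ and $C_3=4\pi\sqrt{2/3}/\sin(\pi\sqrt{2/3})$. We also identify the limiting distribution of the dots of one color in a uniformly random triangle.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Aggarwal, Borodin and Wheeler \cite{ABW} found that the fluctuations of measures built from Lascoux--Leclerc--Thibon polynomials have a discrete component. It is supported on a finite set of objects called colored interlacing triangles, which have a depth $N$ and a number of colors $n$. These objects have been counted when $N\le2$ or $n\le3$. Here we solve the asymptotic enumeration problem at every fixed depth, including the constant factor.

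\subsection{Colored interlacing triangles}

A \emph{pattern} of depth $N$ is an array $x=(x^k_j)_{1\le j\le k\le N}$ of points of $(0,1)$ with $x^{k+1}_j<x^k_j<x^{k+1}_{j+1}$. For each $k\in[N]=\{1,\dots,N\}$, place $kn$ \emph{dots} on level $k$, at the positions
\begin{equation}\label{eq:dots}
\frac{j-1/2}{kn},\qquad 1\le j\le kn.
\end{equation}
The dots lying between $(i-1)/n$ and $i/n$ form the $i$-th triangle. Inside it, the dots of levels $k+1$ and $k$ alternate, so \eqref{eq:dots} realizes the linear order used in \cite{ABW,BP}.

\begin{Definition}
A \emph{colored interlacing triangle} is a coloring of the dots by $1,\dots,n$ in which the dots of each color form a pattern of depth $N$. The number of such colorings is $T_N(n)$.
\end{Definition}

One has $T_1(n)=n!$ and $T_N(2)=2^N$ \cite{ABW}. Gaetz and Gao \cite{GG} expressed $T_N(3)$ through $4$-colorings of a triangular grid, and related triangles with prescribed top rows to Schubert calculus. In the other direction, Blitvi\'c and Petrov \cite[Theorem~2.2]{BP} proved that $T_2(n)=n!\,H_n$, where $H_n$ is the $n$-th Genocchi median. They also computed $T_3(n)$ for $n\le6$, and $T_4(n)$ and $T_5(n)$ for $n\le4$. To our knowledge, the growth of $T_N(n)$ in $n$ has not been determined for any $N\ge3$, even up to a factor $e^{o(n)}$.

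\subsection{Main results and outline of the paper}

Throughout, $N\ge2$ is fixed, and
\[
b=\binom N2,\qquad G=\prod_{k=1}^{N-1}k!,\qquad
\rho_N=\frac{\Gamma(1+N/2)}{\Gamma(3/2)^N\,(2\pi)^b\,N!\,G}.
\]
For $m\ge1$, put $d_i=\frac{(N+m-i)!}{(m-i)!\,(i-1)!\,(N-i)!}$ and
\begin{equation}\label{eq:D}
D_N(m)=\det\left[\frac{d_id_j}{(N+m+1-i-j)^2}+\delta_{ij}\,\frac{N+1-2i}{N+1-2i+2m}\right]_{i,j=1}^{\min(m,N)}.
\end{equation}

\begin{Theorem}\label{thm:main}
For every $N\ge2$, as $n\to\infty$,
\[
T_N(n)\sim C_N\,n^{b}\rho_N^{\,n}\prod_{k=1}^N(kn)!,\qquad
C_N=\frac1G\prod_{m=1}^\infty\frac{N!\,m^{2b}}{G^2D_N(m)}.
\]
The factors of the infinite product are positive and equal to $1+O(m^{-2})$.
\end{Theorem}

For $N=2$ this is the known formula $H_n\sim8n\,(2n)!/\pi^{2n+1}$, see \cite[A005439]{OEIS}. The first new case is the following.

\begin{Corollary}\label{cor:three}
We have
\[
T_3(n)\sim\frac{4\pi\sqrt{2/3}}{\sin\bigl(\pi\sqrt{2/3}\bigr)}\cdot\frac{n^3\,n!\,(2n)!\,(3n)!}{(2\pi)^{4n}}.
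\]
\end{Corollary}

The proof also describes a typical triangle. Define weights and a measure on patterns by
\begin{equation}\label{eq:mu}
f_k(t)=(2\sin\pi t)^{-2}\ \ (k<N),\qquad f_N(t)=(2\sin\pi t)^{N-1},\qquad
\mu(dx)=\rho_N^{-1}\prod_{k,j}f_k(x^k_j)\,dx.
\end{equation}

\begin{Theorem}\label{thm:lln}
In a uniformly random colored interlacing triangle, the empirical distribution of the $n$ one-color patterns converges weakly, in probability, to $\mu$. Under $\mu$, the points $e^{2\pi\ii x^N_j}$ form the circular orthogonal ensemble of size $N$.
\end{Theorem}

These results are asymptotic. We do not obtain a closed formula at finite $n$, and our estimates are not uniform in $N$.

In Section~\ref{sec:one} we show that every level of $\mu$ has constant density, which matches the equal spacing in \eqref{eq:dots}. In Section~\ref{sec:many} we use $\mu$ to color the dots from left to right, and reduce the count to a Fredholm determinant. In Section~\ref{sec:det} we evaluate this determinant. The main step there is to encode the weights by a curve in $\mathbb R^N$, which reveals a rotational symmetry. Section~\ref{sec:small} treats small depths.

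Fredholm determinants occur in a similar role for permanents of regular kernels, see Pal \cite{Pal}, Tripathi \cite{Tri}, and Duan, Lyu and Powell \cite{DLP}. Those results do not apply here: a pattern has more than two points, and the density \eqref{eq:mu} is discontinuous and singular at the boundary. The correspondence between weights and curves is classical in the theory of Chebyshev systems \cite{KS}. Our Fourier computation is in the spirit of Schoenberg's isoperimetric inequality \cite{Sch}.

\section{The continuous model for one color}\label{sec:one}

\subsection{Constant level densities}

Let $y(t)=-\frac1{4\pi}\cot\pi t$, so that $y'=f_k$ for $k<N$.

\begin{Lemma}\label{lem:mu}
The measure $\mu$ has total mass one, and its top row has density proportional to $\prod_{i<j}|e^{2\pi\ii x^N_j}-e^{2\pi\ii x^N_i}|$. The expected number of level-$k$ points in $dt$ is $k\,dt$.
\end{Lemma}

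\begin{proof}
Real interlacing arrays with top row $y_1<\dots<y_N$ fill a polytope of volume $G^{-1}\prod_{i<j}(y_j-y_i)$. Integrating out the lower levels in the coordinate $y$ therefore leaves the top-row density
\[
\rho_N^{-1}(2\pi)^{-b}G^{-1}\prod_{i<j}2\sin\pi(x^N_j-x^N_i).
\]
Dyson's integral $\int_{[0,1]^N}\prod_{i<j}|e^{2\pi\ii t_j}-e^{2\pi\ii t_i}|\,dt=\Gamma(1+N/2)/\Gamma(3/2)^N$ \cite{For} shows that the mass is one.

Let $U$ be a unitary matrix with eigenvalues $e^{2\pi\ii x^N_j}$ and independent Haar-distributed eigenvectors. Let $X_k(w)$ be the top-left $k\times k$ corner of $\ii(1+wU)(1-wU)^{-1}$. The matrix $X_N(1)$ is Hermitian, with eigenvalues $-\cot\pi x^N_j$. By Baryshnikov's theorem \cite{Bar}, given these eigenvalues, the eigenvalues of the corners are uniform on the interlacing polytope. Hence the spectrum of $X_k(1)$ has the law of $(-\cot\pi x^k_j)_j$ under $\mu$.

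We now use the mean value argument behind many appearances of the Cauchy law, cf.\ \cite{AW}. For $|w|<1$ the matrix $X_k(w)$ has positive imaginary part. So, if $\operatorname{Im}z<0$, the function $\tr(X_k(w)-z)^{-1}$ is bounded and holomorphic in the disk. Its mean over $|w|=1$ equals its value $k/(\ii-z)$ at $w=0$. Since $wU$ and $U$ have the same law for $|w|=1$, we get $\E\tr(X_k(1)-z)^{-1}=k/(\ii-z)$. This is $k$ times the Stieltjes transform of the standard Cauchy law, which is the image of Lebesgue measure under $t\mapsto-\cot\pi t$.
\end{proof}

\subsection{A pattern as a Markov chain}

We read a pattern from left to right and regard $t$ as time. Its \emph{state} $S\subseteq[N]$ is the set of those $k$ for which more points have been read on level $k$ than on level $k-1$ (level $0$ is empty). A point on level $k$ performs the \emph{move} $S\to S^k$. For $k<N$ this move replaces $k+1\in S$ by $k\notin S$, and for $k=N$ it adds $N\notin S$. Patterns correspond to sequences of such moves from $\varnothing$ to $[N]$.

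Let $h_S(t)$ be the integral of $\prod f_k(x^k_j)$ over the positions in $(t,1)$ of the points still to be read from state $S$. Thus $h_{[N]}=1$, $h_\varnothing(0)=\rho_N$, and
\begin{equation}\label{eq:h}
h_S(t)=\int_t^1\sum_kf_k\,h_{S^k}\qquad(S\ne[N]),
\end{equation}
where the sum is over the available moves. Under $\mu$ the state is a Markov chain with rates
\[
\gamma_k(S,t)=f_k(t)\,h_{S^k}(t)/h_S(t),
\]
set to zero for unavailable moves. Let $Q_k(t)$ be the generator of the moves of type $k$, and let the row vector $p(t)$ be the law of the state. Then $p'=p\sum_kQ_k$, and Lemma~\ref{lem:mu} gives
\begin{equation}\label{eq:flux}
\sum_Sp_S\gamma_k(S)=k,\qquad\sum_{S\ni k}p_S=t.
\end{equation}
We write $\E_k$ and $\Var_k$ for the mean and variance under the probability vector $p_S\gamma_k(S)/k$, and $\nabla_ku(S)=u(S^k)-u(S)$.

Index $N\times N$ matrices by $0,\dots,N-1$, and let $\mathsf E_{ij}$ be the matrix units. The lower unitriangular matrix $\mathsf L_{ji}=y^{j-i}/(j-i)!$ satisfies the equation below, and we use it to define a curve $v$:
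\begin{equation}\label{eq:L}
\mathsf L'=\mathsf L\sum_{i=1}^{N-1}f_{N-i}\mathsf E_{i,i-1},\qquad v=f_N\cdot(\text{column $0$ of }\mathsf L).
\end{equation}
The components of $v$ are multiples of $\sin^{N-1-j}(\pi t)\cos^j(\pi t)$.

\begin{Lemma}\label{lem:curve}
The functions $h_S$ are meromorphic at $0$ and $1$, and
\begin{equation}\label{eq:Z}
\int_{\mathrm{patterns}}\prod_{k,j}f_k(x^k_j)\,dx=\int_{0<t_1<\dots<t_N<1}\det\bigl(v(t_1),\dots,v(t_N)\bigr)\,dt.
\end{equation}
Identity \eqref{eq:Z} remains true if the positive weights and the unitriangular matrix $\mathsf L$ are changed smoothly on a compact subset of $(0,1)$, subject to \eqref{eq:L}.
\end{Lemma}

\begin{proof}
Let $c_k$ be $(-1)^{N-k}$ times column $N-k$ of $\mathsf L$. Then $c_1'=0$, $c_{k+1}'=-f_kc_k$, $v=f_Nc_N$, and $\det(c_1,\dots,c_N)=1$. Consider
\[
\int_{t<t_1<\dots<t_{N-|S|}<1}\det\bigl((c_k(t))_{k\in S},\,v(t_1),\dots,v(t_{N-|S|})\bigr)\,dt_1\cdots dt_{N-|S|}.
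\]
These functions satisfy the differentiated form of \eqref{eq:h}. With $s=1-t\to0$, the $j$-th entries of $c_k(t)$ and $v(t_i)$ are $O(s^{N-k-j})$ and $O(s^{N-1-j})$. So the integral is $O(s^{\sum_{k\notin S}k})$, and it therefore equals $h_S(t)$. All the claims follow.
\end{proof}

Put $\ell=\min(t,1-t)$. Near $0$ we call a state \emph{exceptional} if $|S|\ge2$, and near $1$ if $|S|\le N-2$. Let
\[
e_-(S)=\sum_{k\in S}k-\binom{|S|+1}2,\qquad e_+(S)=\sum_{k\notin S}k.
\]
Here and below, the signs $-$ and $+$ refer to the endpoints $0$ and $1$.

\begin{Lemma}\label{lem:ends}
The rates have at most simple poles at the endpoints, where $\sum_k\gamma_k(S,t)=e_\pm(S)/\ell+O(1)$. As $t\to0$, we have $\gamma_N(S,t)=O(t^{|S|})$. Exceptional states have $p_S=O(\ell^3)$.
\end{Lemma}

\begin{proof}
We show that $h_S\asymp t^{-e_-(S)}(1-t)^{e_+(S)}$ by induction on the number of remaining moves. Near $1$, each term of the integrand in \eqref{eq:h} is of order $(1-t)^{e_+(S)-1}$. Near $0$, the terms with $k<N$ are of order $t^{-e_-(S)-1}$, and such a term is present exactly when $e_-(S)>0$. The term with $k=N$ is of order $t^{|S|-e_-(S)}$. This completes the induction. The statements about rates follow from meromorphy and from $\sum_k\gamma_k=-h_S'/h_S$. Finally, an exceptional state requires two top-row points within distance $\ell$ of the endpoint, and the top-row density is then $O(\ell)$.
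\end{proof}

In particular, $\gamma_k(\{k+1\},t)=k/t+O(1)$ near $0$, and $\gamma_k([N]\setminus\{k\},t)=k/\ell+O(1)$ near $1$. These states have probability $\ell+O(\ell^3)$ by \eqref{eq:flux}. Consequently,
\begin{equation}\label{eq:kappa}
\kappa(t):=\frac12\sum_k\E_k\gamma_k=\frac b{2t}+\frac{b+N}{2(1-t)}+O(1).
\end{equation}

\section{From one color to many colors}\label{sec:many}

\subsection{An exact formula}

We color the dots from left to right. Dots at the same position lie on non-adjacent levels. We take them by increasing level in odd-numbered triangles, and by decreasing level in even-numbered ones. Let $knt+\theta_k(t)$ be the number of level-$k$ dots treated so far. Then $|\theta_k|\le1/2$, and $\theta_k$ vanishes between triangles. Put $\theta_0=0$.

Let $\mathbf n=(n_S)$ count the colors in each state. Whatever the coloring,
\begin{equation}\label{eq:constraint}
\sum_{S\ni k}n_S=nt+\theta_k-\theta_{k-1}.
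\end{equation}
Just before a level-$k$ dot of the $i$-th triangle, exactly $i-1$ colors have $k$ in their state. If $k<N$, exactly $i$ colors have $k+1$ in their state. So some color can always make move $k$. We give the dot to a color in state $S$ with probability
\[
\frac{\gamma_k(S,t)}{knR_k(t-)},\qquad\text{where}\quad R_k(t)=\frac1{kn}\sum_Sn_S(t)\gamma_k(S,t).
\]
This defines a probability measure $\PP$ of full support on colored interlacing triangles. For a dot $d$ of level $k$, let $R_d$ be the value of $R_k$ just before it. For an interval $I$ made of whole triangles, put
\[
W_I=\prod_{d\in I}R_d\cdot\exp\Bigl(-n\int_I\sum_kk(R_k-1)\,dt\Bigr),\qquad
w_n=2^{N-1}(2\pi n)^{-N^2/2}\,W_{[0,1]}.
\]

\begin{Proposition}\label{prop:exact}
The measure $w_n\,d\PP$ is a multiple of the uniform measure, and
\[
T_N(n)=\rho_N^{\,n}\,(2\pi n)^{N^2/2}\prod_{k=1}^N(kn/e)^{kn}\cdot\E w_n.
\]
\end{Proposition}

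\begin{proof}
For one color, multiply the rates of its moves by $\exp(-\int_0^1\sum_k\gamma_k(S(t),t)\,dt)$. The factors $h_S$ telescope and leave $\rho_N^{-1}\prod f_k(x^k_j)$. Since $\prod_{j=1}^m2\sin\frac{\pi(j-1/2)}m=2$, the product of the weights of all dots is $2^{1-N}$. Multiplying over the colors, we find that every coloring $\lambda$ satisfies
\[
\PP(\lambda)\,W_{[0,1]}(\lambda)\prod_k(kn/e)^{kn}=2^{1-N}\rho_N^{-n}.
\]
Now sum over $\lambda$.
\end{proof}

Let $\varphi(r)=r-1-\log r\ge0$. Integration by parts gives
\begin{equation}\label{eq:split}
\log W_I=\Delta_I-\sum_{d\in I}\varphi(R_d),\qquad
\Delta_I=\sum_k\int_I(R_k(t-)-1)\,d\theta_k=-\sum_k\int_I\theta_k\,dR_k.
\end{equation}
In the last integral, $\theta_k$ is evaluated just after each dot.

\subsection{The two ends}

Fix a small $\eps>0$. Let $I_-$ and $I_+$ consist of the first and last $\lfloor\eps n\rfloor$ triangles, and let $I_0$ be the remaining interval. Unless stated otherwise, constants $C$ depend only on $N$.

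On $I_-$, put $\gamma^0_k(S,t)=k\mathbf 1_{k+1\in S}/t$ for $k<N$, and $\gamma^0_N=N$. On $I_+$, put $\gamma^0_k(S,t)=k\mathbf 1_{k\notin S}/(1-t)$. Define $R^0$, $W^0$ and $\Delta^0$ by using $\gamma^0$ in place of $\gamma$. These quantities are deterministic, by \eqref{eq:constraint}. Let
\[
\Lambda_\pm=\sum_c\frac1{n\ell_c},
\]
where $c$ runs over the colors with at least two top-row dots in $I_\pm$, and $\ell_c$ is the distance from the endpoint to the second nearest of them.

\begin{Lemma}\label{lem:boundary}
As $n\to\infty$, we have $W^0_{I_-}W^0_{I_+}\sim2^{1-N}(2\pi\eps n)^{N^2/2}$. Moreover,
\[
\sum_{d\in I_\pm}\varphi(R^0_d)\le C,\qquad|\Delta_{I_\pm}-\Delta^0_{I_\pm}|\le C(\eps+\Lambda_\pm).
\]
\end{Lemma}

\begin{proof}
In the $j$-th triangle from either end, $R^0_d=j/(n\ell)$, except that $R^0_d=1$ on level $N$ of $I_-$. Thus $1\le R^0_d\le1+C/j$, which bounds the sum of $\varphi(R^0_d)$.

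Put $j_0=\lfloor\eps n\rfloor$. Since $\prod_{i\le m}(i-\frac12)\sim\sqrt2\,(m/e)^m$, for each $k\ge1$ we have
\[
\frac{j_0!^k}{\prod_{i\le kj_0}\frac{i-1/2}k}\sim\frac{(2\pi j_0)^{k/2}}{\sqrt2},\qquad
\int_0^{j_0/n}\theta_k\frac{dt}t=\sum_{i\le kj_0}\log\frac{kj_0}{i-1/2}-kj_0\to-\log\sqrt2.
\]
The first expression is the product of $R^0_d$ over level $k$. On $I_-$ we have $n(R^0_k-1)=(\theta_{k+1}-\theta_k)(\ell)/\ell$ for $k<N$. On $I_+$ we have $n(R^0_k-1)=(\theta_k-\theta_{k-1})(\ell)/\ell$. So every exponential factor tends to $1$, except for $k=1$ on $I_+$, where the limit is $\sqrt2$. This proves the first claim.

By \eqref{eq:split}, it remains to bound the total variation of $R_k-R^0_k$. By Lemma~\ref{lem:ends}, the function $\gamma_k-\gamma^0_k$ is analytic at the endpoint for non-exceptional states, and has at most a simple pole otherwise. Its variation along the path of a color $c$ is thus at most $C\eps$, plus $C$ for each dot of $c$ in $I_\pm$, plus $C/\ell_c$ if $c$ contributes to $\Lambda_\pm$. Sum over $c$ and divide by $kn$.
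\end{proof}

For small $t$, at least $n/2$ colors are in state $\varnothing$, where $\gamma_N$ is bounded below. At most $Cnt$ colors are in other states, where $\gamma_N=O(t)$. Hence, given any past,
\begin{equation}\label{eq:birth}
\PP(\text{a top-row dot at time $t$ creates an exceptional color})\le Ct^2.
\end{equation}

\begin{Lemma}\label{lem:UI}
The variables $w_n$ are uniformly integrable.
\end{Lemma}

\begin{proof}
In this proof $\eps$ is a fixed small constant. The variation of $R_k$ on $I_0$ is bounded, so \eqref{eq:split} and Lemma~\ref{lem:boundary} give $w_n\le Ce^{C(\Lambda_-+\Lambda_+)}$. By \eqref{eq:birth}, for any $a>0$,
\[
\E e^{a\Lambda_-}\le\prod_t\bigl(1+Ct^2(e^{a/(nt)}-1)\bigr)\le C_a,
\]
where $t$ runs over the top-row dots of $I_-$. The reflection $t\mapsto1-t$ preserves $w_n\,d\PP$ and exchanges $\Lambda_-$ with $\Lambda_+$. Therefore
\[
\E[w_n;\ \max(\Lambda_-,\Lambda_+)>K]\le2\,\E[w_n;\ \Lambda_->K,\ \Lambda_-\ge\Lambda_+]\le2C\,\E[e^{2C\Lambda_-};\ \Lambda_->K].
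\]
This tends to zero as $K\to\infty$, uniformly in $n$. On the complementary event, $w_n\le Ce^{2CK}$.
\end{proof}

\subsection{Gaussian fluctuations}

Let $z=\mathbf n-np$. Between triangles, $z$ lies in
\[
\mathcal X=\Bigl\{x:\ \sum_Sx_S=0,\ \ \sum_{S\ni k}x_S=0\text{ for all }k\Bigr\}.
\]
Put $r_k(x)=k^{-1}\sum_Sx_S\gamma_k(S,t)$, so that $R_k=1+r_k(z)/n$. The conditional mean increment of $\mathbf n$ at a level-$k$ dot is
\begin{equation}\label{eq:drift}
\frac{\mathbf nQ_k}{knR_k}=\frac{pQ_k}k+\frac{zQ_k-r_k(z)\,pQ_k}{knR_k}.
\end{equation}
Accordingly, define $xA(t)=\sum_k(xQ_k-r_k(x)\,pQ_k)$. By \eqref{eq:flux}, this operator preserves $\mathcal X$. Let $\Phi(t',t)$ be the propagator of $x'=xA$ on $\mathcal X$.

Near an endpoint, let $x^*$ denote the exceptional coordinates of $x$. They determine $x\in\mathcal X$. By Lemma~\ref{lem:ends}, there are constant matrices $B_k$ such that
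\begin{equation}\label{eq:local}
r_k(x)=O(|x|/\ell),\qquad(pQ_k)^*=O(\ell^2),\qquad(xQ_k)^*=x^*B_k/\ell+O(|x|).
\end{equation}
Let $\operatorname{rk}S$ be the number of moves from $\varnothing$ to $S$. The matrix $B=\sum_kB_k$ is triangular with respect to $\operatorname{rk}$. Its diagonal entries are $-e_-(S)\le0$ at the left end and $-e_+(S)\le-3$ at the right end. We use the norm $|x^*|^2=\sum\delta^{2\operatorname{rk}S}x_S^2$, with $\delta>0$ so small that
\begin{equation}\label{eq:B}
(x^*,x^*B)\le\tfrac14|x^*|^2\quad\text{at the left end},\qquad(x^*,x^*B)\le-2|x^*|^2\quad\text{at the right end}.
\end{equation}
Since $(xA)^*=x^*B/\ell+O(|x|)$, Gronwall's inequality yields
\begin{equation}\label{eq:Phi}
|x\Phi(t',t)|\le C\Bigl(\frac t{t'}\Bigr)^{1/4}\Bigl(\frac{1-t}{1-t'}\Bigr)^2|x|\qquad(t'\le t).
\end{equation}
Let $I^\eps=[\eps,1-\eps]$. For $\mathbb R^N$-valued functions we use the Hilbert norm $\|g\|_I^2=\int_I\sum_kk\,g_k^2\,dt$, and omit $I$ when $I=(0,1)$. From \eqref{eq:local} and \eqref{eq:Phi},
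\begin{equation}\label{eq:initial}
\|r(x\Phi(\eps,\cdot))\|_{I^\eps}\le C\eps^{-1/2}|x|\qquad(x\in\mathcal X).
\end{equation}

Let $X$ be the Gaussian process on $I^\eps$ given by
\begin{equation}\label{eq:SDE}
dX=XA\,dt+dM,\qquad X(\eps)=0,\qquad\frac d{dt}\Var\langle M,u\rangle=\sum_kk\Var_k(\nabla_ku),
\end{equation}
where $M$ is a continuous Gaussian martingale and $\langle x,u\rangle=\sum_Sx_Su(S)$. The martingale takes values in $\mathcal X$, and its covariance rate is $O(\ell^2)$. Thus \eqref{eq:Phi} gives $\E|X(1-\eps)|^2\le C\eps^3$. Let $\mathcal C_\eps$ be the covariance operator of $r(X)$ for the norm $\|\cdot\|_{I^\eps}$. It is trace class, and $\E\exp(-\frac12\|r(X)\|^2_{I^\eps})=\det(1+\mathcal C_\eps)^{-1/2}$. Put
\[
J_\eps=\eps^{-N^2}\exp\Bigl(-2\int_{I^\eps}\kappa\Bigr)\det(1+\mathcal C_\eps).
\]

\begin{Proposition}\label{prop:gauss}
We have $\lim_{\eps\to0}\limsup_{n\to\infty}|\E w_n-J_\eps^{-1/2}|=0$.
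\end{Proposition}

\begin{proof}
Call an event \emph{likely} if its complement has probability at most $C\sqrt\eps+o(1)$ as $n\to\infty$. At the time when $\ell=j/n$ in $I_\pm$, let $z_j$ be the value of $z$ and let $E_j$ be the number of exceptional colors. We track the condition
\begin{equation}\label{eq:good}
E_j\le j^2/n.
\end{equation}
Let $s_j$ be the expectation of $|z_j^*|^2$ on the event that \eqref{eq:good} has held so far in the end interval under consideration. For $j<\sqrt n$, condition \eqref{eq:good} means that $E_j=0$, and then $|z_j^*|=O(j^3/n^2)$.

\emph{Step 1: one triangle.} Suppose that $j\ge\sqrt n/2$ and that \eqref{eq:good} holds. During the next triangle $|z|=O(j^2/n)$, so $R_k=1+O(\ell)$, and $\mathbf n^*$ changes with probability $O(\ell)$. Freezing $\mathbf n$ and $t$ at the start of the triangle therefore changes the expected exceptional part of \eqref{eq:drift} by $O(\ell/j+1/n)=O(1/n)$. Also, $(p^*)''$ is bounded. Subtracting the increment of $np^*$ and using \eqref{eq:local}, we find that the increment $\delta z^*$ over the triangle satisfies, given the past,
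\begin{equation}\label{eq:step}
\E\,\delta z^*=\frac{z_j^*B}j+O\Bigl(\frac{1+|z_j^*|}n\Bigr),\qquad\E|\delta z^*|^2\le\frac{Cj}n.
\end{equation}
On $I_+$ no color becomes exceptional, and the same computation gives
\begin{equation}\label{eq:step2}
\E\,\delta\mathbf n^*=\mathbf n^*B/j+O(E_j/n).
\end{equation}

\emph{Step 2: the left end.} By \eqref{eq:birth}, $\E E_j\le Cj^3/n^2$. Since $E_j$ increases with $j$, Markov's inequality on dyadic ranges of $j$ shows that \eqref{eq:good} holds throughout $I_-$ with probability at least $1-C\eps$. By \eqref{eq:B} and \eqref{eq:step}, $s_{j+1}\le(1+1/j)s_j+Cj/n$ for $j\ge\sqrt n/2$. Hence
\begin{equation}\label{eq:sj}
s_j\le Cj^2/n.
\end{equation}
Assume that \eqref{eq:good} holds throughout. For $j\ge\sqrt n/2$, both $\varphi(R_d)$ and $\varphi(R^0_d)$ are at most $C(1+|z_j^*|^2)/j^2$ in the corresponding triangle. For smaller $j$ there are no exceptional colors, and
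\[
R_k-R^0_k=\frac1{kn}\sum_Sz_S(\gamma_k-\gamma^0_k)(S)=O(1/n).
\]
By \eqref{eq:sj}, the expectation of $\sum_d|\varphi(R_d)-\varphi(R^0_d)|$ on this event is at most $C\eps+o(1)$. Summation by parts in \eqref{eq:good} gives $\Lambda_-\le C\eps$. By Lemma~\ref{lem:boundary} and Markov's inequality, it is likely that
\[
|\log(W_{I_-}/W^0_{I_-})|\le C\sqrt\eps,\qquad\text{and}\qquad|z|\le\eps^{3/4}\sqrt n\ \text{ at the start of }I_0.
\]

\emph{Step 3: the middle.} Condition on such a past, and let $z_{\rm in}$ be the initial value of $z$. In this step, implied constants in terms that vanish as $n\to\infty$ may depend on $\eps$. Stop the process if $|z|$ exceeds $n^{2/3}$. Until then $R_k=1+O(n^{-1/3})$, and by \eqref{eq:drift} the drift of $z$ per triangle is $zA/n+O(n^{-2/3})$. The jumps are bounded, and the conditional variance of the jump of $\langle z,u\rangle$ at a level-$k$ dot is $\Var_k(\nabla_ku)+o(1)$.

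A martingale whose jumps tend to zero uniformly, and whose predictable covariation has a continuous deterministic limit, converges to the corresponding Gaussian martingale \cite[Theorem~7.1.4]{EK}. Together with Gronwall's inequality, this shows that the stopping occurs with probability $o(1)$, and that $n^{-1/2}(z-z_{\rm in}\Phi(\eps,\cdot))$ converges in law to $X$. Taylor's formula then gives, with an error tending to zero in probability,
\[
\sum_{d\in I_0}\varphi(R_d)=\tfrac12\|r(z/\sqrt n)\|^2_{I^\eps}+o(1).
\]
By \eqref{eq:initial}, the contribution of $z_{\rm in}$ to $r(z/\sqrt n)$ has norm at most $C\eps^{1/4}$. By \eqref{eq:Phi} and the bound on $X(1-\eps)$, it is likely that $|z|\le\eps\sqrt n$ at the end of $I_0$.

Next consider $\Delta_{I_0}=-\sum_k\int\theta_k\,dR_k$. The continuous part of $dR_k$ has a density converging uniformly to a continuous function, and $\theta_k\to0$ weakly. So this part contributes $o(1)$. At a level-$l$ dot, $R_k$ jumps by $O(1/n)$, with conditional mean $(\E_l\nabla_l\gamma_k+o(1))/(kn)$. The centered jumps contribute a martingale of variance $O(1/n)$.

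If $l\ne k$, then $\theta_k$ sums to zero over the level-$l$ dots of two consecutive triangles. Indeed, the reflection in their common boundary reverses the order of their dots. If $l=k$, then $\theta_k=1/2$ and $\gamma_k(S^k)=0$. Hence $\Delta_{I_0}\to\int_{I^\eps}\kappa$ in probability.

\emph{Step 4: the right end.} Condition on a past with $|z|\le\eps\sqrt n$ at the start of $I_+$. Initially $E_j\le C\eps^3n$ for large $n$, and now $j$ decreases with time. Let $V_j=\sum\delta^{\operatorname{rk}S}n_S$, summed over exceptional states. For small $\delta$ and $\eps$, \eqref{eq:step2} bounds the conditional mean of $V_{j-1}$ by $(1-2/j)V_j$. So $V_j/j^2$ is a supermartingale as long as \eqref{eq:good} holds and $j\ge\sqrt n/2$. It starts below $C\eps/n$. By the maximal inequality, with probability at least $1-C\eps$ condition \eqref{eq:good} holds until no exceptional colors remain, and hence throughout $I_+$.

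By \eqref{eq:B} and \eqref{eq:step}, $s_{j-1}\le(1-3/j)s_j+Cj/n$. Dividing by $(j-1)^3$ and summing, we obtain \eqref{eq:sj} again. As in Step~2, it is likely that $|\log(W_{I_+}/W^0_{I_+})|\le C\sqrt\eps$.

\emph{Step 5: conclusion.} By the preceding steps and Lemma~\ref{lem:boundary}, on a likely event
\[
w_n=e^{O(\sqrt\eps)}\cdot\eps^{N^2/2}\exp\Bigl(\int_{I^\eps}\kappa\Bigr)\cdot\exp\bigl(-\tfrac12\|r(z/\sqrt n)\|^2_{I^\eps}\bigr).
\]
The middle factor is bounded in $\eps$, by \eqref{eq:kappa}. The function $e^{-\|r\|^2/2}$ is bounded and Lipschitz. So the expectation of $w_n$ on this event is $J_\eps^{-1/2}+O(\eps^{1/4})+o(1)$. The complement is negligible by Lemma~\ref{lem:UI}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lln}]
Follow two given colors under $\PP$. By symmetry between colors, they have a dot in $I_-\cup I_+$ with probability $O(\eps)$. By Step~3, it is likely that throughout $I_0$ a color in state $S$ receives a level-$k$ dot with conditional probability $(1+O(n^{-1/3}))\gamma_k(S,t)/(kn)$. This is a time discretization of the chain of Section~\ref{sec:one}. Letting $n\to\infty$ and then $\eps\to0$, we see that the two patterns converge in law to $\mu\otimes\mu$. By the second moment method, the empirical distribution converges to $\mu$ in $\PP$-probability.

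The density $w_n/\E w_n$ of the uniform measure is uniformly integrable, since $\E w_n$ has a positive limit (Section~\ref{sec:finish}). So the convergence also holds under the uniform measure. The statement about the top row is Lemma~\ref{lem:mu}.
\end{proof}

\section{Evaluation of the determinant}\label{sec:det}

We compute $\lim J_\eps$ by means of the quadratic form
\[
\Sigma(g)=\Var_\mu\sum_{k,j}g_k(x^k_j).
\]
By Lemma~\ref{lem:mu} and the Cauchy--Schwarz inequality, $\Sigma(g)\le(b+N)\|g\|^2$. Since $\mu$ has a positive density, $\Sigma(g)=0$ exactly when every $g_k$ is constant.

\subsection{Deformations of the curve}

The components of $v$ span the same space as the functions $e^{2\pi\ii\alpha t}$ with
\[
\alpha\in\mathcal F=\Bigl\{-\tfrac{N-1}2,-\tfrac{N-3}2,\dots,\tfrac{N-1}2\Bigr\}.
\]
So the Wronski matrix $\mathsf W=(v,v',\dots,v^{(N-1)})$ satisfies $\mathsf W'=\mathsf W\mathsf A$ for a constant companion matrix $\mathsf A$, and $\mathsf W(t+1)=\pm\mathsf W(t)$. By \eqref{eq:L}, on $(0,1)$ we have $\mathsf W=\mathsf L\mathsf U$, where $\mathsf U$ is upper triangular and
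\begin{equation}\label{eq:U}
\mathsf U_{ii}=f_Nf_{N-1}\cdots f_{N-i}.
\end{equation}
Conversely, take any curve whose Wronski matrix has positive leading principal minors. Its factorization $\mathsf L\mathsf U$ defines weights by \eqref{eq:U}. These satisfy \eqref{eq:L}, because $\mathsf L^{-1}\mathsf L'$ is the strictly lower part of $\mathsf U(\mathsf W^{-1}\mathsf W')\mathsf U^{-1}$.

Consider an infinitesimal deformation $\delta v=\sum_{j=0}^{N-1}\xi_j(t)v^{(j)}$, and put $Z=\mathsf W^{-1}\delta\mathsf W$. The differential equation of $v$ lowers the order of derivatives by even numbers. So the Leibniz rule gives
\begin{equation}\label{eq:Leibniz}
Z_{li}=\sum_r\binom ir\xi^{(r)}_{l-i+r}+\bigl(\text{a constant combination of $\xi_j^{(r)}$ with $j-r\in l-i+2\mathbb Z_{>0}$}\bigr).
\end{equation}
Let $\zeta$ be the strictly lower triangular part of $Z$. By \eqref{eq:Leibniz}, it is a unitriangular transform of the $b$ functions $\xi_j^{(r)}$ with $r<j$. Define $\eta=(\eta_1,\dots,\eta_N)$, a unimodular transform of $(\xi_j^{(j)})_j$, by
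\[
\eta_N+\dots+\eta_{N-i}=\sum_j\binom ij\xi_j^{(j)}.
\]
Varying $\mathsf W=\mathsf L\mathsf U$ shows that $g_k=\delta\log f_k$ is given by
\begin{equation}\label{eq:g}
g_N+\dots+g_{N-i}=Z_{ii}+(\mathsf U\zeta\mathsf U^{-1})_{ii}.
\end{equation}
Thus
\begin{equation}\label{eq:control}
\zeta'=\mathsf R\zeta+\mathsf B\eta,\qquad g=\eta+\mathsf C(t)\zeta,
\end{equation}
where $\mathsf R$ and $\mathsf B$ are constant, $\mathsf R$ is nilpotent, and $\mathsf C$ is smooth on $(0,1)$.

These formulas make sense for $\xi$ in the Sobolev space $\bigoplus_jH^j(0,1)$. Let $\K$ be its periodic subspace, defined by $\zeta(0)=\zeta(1)$. Let $\K_0$ be the subspace $\zeta(0)=\zeta(1)=0$. On $\K_0$, the form $\mathcal N(\xi)=\|\eta\|^2$ is a squared Hilbert norm, and smooth functions with compact support in $(0,1)$ are dense.

The linear deformations $\delta v=\Xi v$, with $\Xi$ a constant matrix, form a subspace $\fg\subset\K$. For them $Z(t)=e^{-t\mathsf A}Z(0)e^{t\mathsf A}$, and we use the entries of $Z(0)$ as coordinates. Let $\fb=\fg\cap\K_0$. It consists of the deformations with $Z(0)$ upper triangular.

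\begin{Lemma}\label{lem:deform}
The map $\xi\mapsto g$ is bounded from $\K_0$ to $L^2$, and $g$ is constant exactly when $\xi\in\fb$. The solutions of $g=0$ are the elements of $\fb$ with $Z(0)$ strictly upper triangular. On these, the map $Z(0)\mapsto\zeta(t)$ has determinant of absolute value
\[
\mathsf j(t)=\prod_{k=1}^{N-1}\Bigl(\frac{\sin^2\pi t}{\pi^2k(N-k)}\Bigr)^{k(N-k)}.
\]
\end{Lemma}

\begin{proof}
The entries of $\mathsf U$ are meromorphic and satisfy $\mathsf U_{i,l+1}=\mathsf U_{il}'+y'\mathsf U_{i-1,l}$. Hence $\mathsf U_{il}/\mathsf U_{ii}=O(\ell^{i-l})$, and the coefficient of $\zeta_{ll'}$ in \eqref{eq:g} is $O(\ell^{l'-l})$. By \eqref{eq:Leibniz}, $\zeta_{ll'}\in H_0^{l-l'}$. Boundedness now follows from Hardy's inequality $\|u/\ell^r\|_{L^2}\le C\|u^{(r)}\|_{L^2}$ for $u\in H_0^r$.

After reversing its rows, $\mathsf W(0)$ is upper triangular. Its diagonal entries $\omega_i$ satisfy $|\omega_k/\omega_{k-1}|=4\pi^2k(N-k)$. So $\fb$ corresponds to lower triangular $\Xi$, and then $g_N+\dots+g_{N-i}=\Xi_{ii}$. Thus $\fb$ produces every constant $g$, as well as a $b$-dimensional space of solutions of $g=0$. By \eqref{eq:control}, there are no other solutions.

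Finally, $Z(t)$ is obtained from $Z(0)$ by conjugating successively by $\mathsf W(0)$, $\mathsf L^{-1}$ and $\mathsf U^{-1}$. On the relevant triangular parts, these maps have determinants $\pm\prod_{i<l}\omega_i/\omega_l$, $1$, and $\prod_{i<l}\mathsf U_{ii}/\mathsf U_{ll}$. Their product is $\pm\mathsf j(t)$.
\end{proof}

\subsection{Fourier diagonalization}

In the basis of exponentials, a deformation reads $\delta v_\alpha=\phi_\alpha(t)e^{2\pi\ii\alpha t}$, where $\phi_\alpha=\sum_j(2\pi\ii\alpha)^j\xi_j$. For $\xi\in\K$, call the Fourier coefficient $\hat\phi_\alpha(m)$ \emph{inner} if $\alpha+m\in\mathcal F$, and \emph{outer} otherwise. The space $\fg$ is cut out by the vanishing of all outer coefficients. On $\fg$, the inner coefficients are the entries of $\Xi$ in this basis.

Let $P_\alpha$ be the Lagrange interpolation polynomials for the nodes $\mathcal F$, and put
\begin{equation}\label{eq:Q}
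\Q(\xi)=\sum_{m\ne0}\ \sum_{\alpha,\alpha'\text{ outer}}\Bigl(P_{-\alpha'}(\alpha+m)P_{-\alpha}(\alpha'+m)+\delta_{\alpha\alpha'}\frac\alpha{\alpha+m}\Bigr)\hat\phi_\alpha(m)\overline{\hat\phi_{\alpha'}(m)}.
\end{equation}
For $m>0$, substitute $\alpha=\frac{N+1}2-i$ and $\alpha'=\frac{N+1}2-j$. The $m$-th block becomes the matrix in \eqref{eq:D}, up to the signs $(-1)^{i+j}$. The block for $-m$ is obtained by negating the indices. So both blocks have determinant $D_N(m)$.

\begin{Proposition}\label{prop:fourier}
In the variables $\hat\eta(m)$, the $m$-th block of $\Q$ is $\operatorname{diag}(1,\dots,N)+O(m^{-2})$. In particular, $\Q-\mathcal N$ is trace class. For $\xi\in\K_0$ we have $\Q(\xi)=\Sigma(g)$.
\end{Proposition}

\begin{proof}
For curves $\tilde v$ near $v$, with Wronski matrix $\tilde{\mathsf W}$, consider
\[
\mathcal S(\tilde v)=\log\int_{0<t_1<\dots<t_N<1}\det(\tilde v(t_1),\dots,\tilde v(t_N))\,dt-\int_0^1\log\det\tilde{\mathsf W}\,dt.
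\]
This functional is invariant under linear maps near the identity. We compute its derivatives along $v+\tau\,\delta v$, where $\xi$ is smooth and periodic and has only outer coefficients.

The $(\alpha,\alpha')$ entry of $\delta\mathsf W\,\mathsf W^{-1}$ is $\sum_m\hat\phi_\alpha(m)P_{\alpha'}(\alpha+m)e^{2\pi\ii(\alpha+m-\alpha')t}$. So the Wronskian term has first derivative zero. Its second derivative is $\int\tr(\delta\mathsf W\,\mathsf W^{-1})^2=\int\tr Z^2$. Since $\hat\phi_{-\alpha}(-m)=\overline{\hat\phi_\alpha(m)}$, this is the first part of \eqref{eq:Q}.

By de Bruijn's formula \cite{dB}, the ordered integral is the Pfaffian of the matrix
\[
\iint\operatorname{sgn}(t'-t)\,\tilde v_\alpha(t)\tilde v_{\alpha'}(t')\,dt\,dt',
\]
bordered by $\int\tilde v_\alpha$ when $N$ is odd. In the odd case the border stays equal to $\delta_{\alpha0}$, so it simply removes the index $0$. For exponentials with nonzero frequencies $\nu,\nu'\in\frac{N-1}2+\mathbb Z$, the double integral equals $\delta_{\nu+\nu',0}/(\pi\ii\nu)$. Hence the matrix has no term linear in $\tau$. The second derivative of the logarithm of the Pfaffian is $2\sum_{\alpha>0}\sum_m\frac\alpha{\alpha+m}|\hat\phi_\alpha(m)|^2$, which is the second part of \eqref{eq:Q}.

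By invariance, $v$ is thus critical among all periodic deformations, and $\fg$ lies in the kernel of the Hessian. So the Hessian is $\Q$.

Now let $\xi$ be smooth with compact support in $(0,1)$. By Lemma~\ref{lem:curve} and \eqref{eq:U}, in terms of the deformed weights,
\[
\mathcal S=\log\int_{\mathrm{patterns}}\prod\tilde f_k(x^k_j)\,dx-\sum_kk\int_0^1\log\tilde f_k.
\]
As a function of $\log\tilde f$, this has vanishing first derivative by Lemma~\ref{lem:mu}, and second derivative $\Sigma$. Hence $\Q(\xi)=\Sigma(g)$ for such $\xi$.

It remains to estimate the blocks with $|m|\ge N$, where all coefficients are outer. By \eqref{eq:Leibniz}, $\hat Z_{li}(m)$ is $(2\pi\ii m)^{i-l}$ times a linear form in $\hat\eta(m)$ whose coefficients are real polynomials in $m^{-2}$. So $\int\tr Z^2$ has blocks $K+O(m^{-2})$, for a real symmetric matrix $K$. Also,
\begin{equation}\label{eq:vander}
\hat\phi_\alpha(m)=\sum_j(\alpha/m)^j\,\widehat{\xi_j^{(j)}}(m).
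\end{equation}
Since $\sum_{\alpha\in\mathcal F}\alpha=0$, the second part of \eqref{eq:Q} has blocks $O(m^{-2})$.

To identify $K$, take $\xi_j=c_j\,\omega^{-j}\chi(t)\cos(\omega t-j\pi/2)$, with a smooth cutoff $\chi$ and arbitrary real $c_j$, and let $\omega\to\infty$. Then $\|g-\eta\|\to0$. Distinct points of a pattern have joint densities, so $\Sigma(g)-\|g\|^2\to0$ by the Riemann--Lebesgue lemma. Hence $K=\operatorname{diag}(1,\dots,N)$. The identity $\Q=\Sigma$ extends to $\K_0$ by continuity.
\end{proof}

Since $\K=\K_0+\fg$, Lemma~\ref{lem:deform} shows that $\Q\ge0$ on $\K$, with kernel $\fg$. In particular, $D_N(m)>0$. The map \eqref{eq:vander} has determinant of absolute value $G|m|^{-b}$. Therefore
\begin{equation}\label{eq:conv}
G^2D_N(m)=N!\,m^{2b}\bigl(1+O(m^{-2})\bigr).
\end{equation}

\subsection{Determinants of quadratic forms}

Suppose two equivalent squared Hilbert norms $P,P'$ differ by a trace class form. Then they have a relative Fredholm determinant $\det(P'/P)$. A \emph{volume} on a Hilbert space $H$ is a choice of a reference form $P$ and of a positive number $\det(P;H)$. We then set $\det(P';H)=\det(P'/P)\det(P;H)$. On $L^2(I;\mathbb R^N)$ we give $\|\cdot\|_I^2$ determinant one. In finite dimension we use the usual determinant in the stated coordinates.

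If $H'\subset H$ is a closed subspace of finite dimension or codimension, we require
\begin{equation}\label{eq:schur}
\det(P;H)=\det(P;H')\det(\bar P;H/H'),
\end{equation}
where $\bar P$ is the minimum of $P$ over a coset. By the Schur complement formula, this condition does not depend on $P$. So volumes on two of the three spaces determine a volume on the third.

We give $\bigoplus_jH^j(I)$ the volume defined by the coordinates $\eta$ and $\zeta(\sup I)$. Let $\K_0(I)$ be the subspace where $\zeta$ vanishes at both ends of $I$. The spaces $\K_0(I)$ and $\K$ inherit volumes, with their defining constraints as coordinates on the quotients. The isomorphism $\K_0/\fb\cong\K/\fg$ preserves volume, since both $\K/\K_0$ and $\fg/\fb$ have the coordinates $\zeta(0)$.

\begin{Lemma}\label{lem:J}
We have
\[
J:=\det(\Q;\K_0/\fb)=\frac{(2\pi)^{2b}G^2}{N!}\prod_{m\ge1}\Bigl(\frac{G^2D_N(m)}{N!\,m^{2b}}\Bigr)^2.
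\]
\end{Lemma}

\begin{proof}
We work on $\K/\fg$ and complexify, which does not change determinants. The space $\bigoplus_jH^j(0,1)$ is the direct sum of the nonzero Fourier modes and the polynomial vectors with $\deg\xi_j\le j$. By \eqref{eq:vander}, the volume in mode $m\ne0$ has density $\sqrt{N!}\,|m|^b/G$ in the coordinates $\hat\phi_\alpha(m)$.

On the polynomial vectors, the volume has density $\sqrt{N!}$ in the coordinates $\xi_j^{(r)}(1)$, $r\le j$. These are unitriangularly related to the means $\int_0^1\xi_j^{(r)}$. The means with $r\ge1$ are the periodicity constraints. So mode $0$ of $\K$ has density $\sqrt{N!}$ in the coordinates $\hat\xi_j(0)$, which is $\sqrt{N!}\,(2\pi)^{-b}/G$ in the coordinates $\hat\phi_\alpha(0)$.

The inner coefficients define the chosen volume on $\fg$, because conjugation of matrices has determinant one. It remains to divide the determinant of each block of \eqref{eq:Q} by the square of the density.
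\end{proof}

We also need a fact about Volterra operators. Let $\mathcal Vg(t)=\int_{t'>t}\mathcal V(t,t')g(t')\,dt'$ on a compact interval, with a matrix kernel continuous for $t\le t'$. If $(1+\mathcal V)^*(1+\mathcal V)-1$ is trace class, then
\begin{equation}\label{eq:volterra}
\det\bigl((1+\mathcal V)^*(1+\mathcal V)\bigr)=\exp\int\tr\mathcal V(t,t)\,dt.
\end{equation}
Indeed, $\mathcal V$ is Hilbert--Schmidt and quasinilpotent, so $\det_2(1+\mathcal V)=1$. For Hilbert--Schmidt operators one has $\det_2((1+T)(1+T'))=\det_2(1+T)\det_2(1+T')e^{-\tr TT'}$ \cite[Chapter~9]{Sim}. So the left side of \eqref{eq:volterra} equals $\exp\tr(\mathcal V+\mathcal V^*)$. Compressing to step functions on finer and finer partitions shows that this trace is $\int\tr\mathcal V(t,t)\,dt$.

\subsection{The cutoff}

Let $\K_\eps\subset\K_0$ consist of the deformations that agree with some $\xi^-\in\fb$ on $(0,\eps)$ and with some $\xi^+\in\fb$ on $(1-\eps,1)$. Since $\mathsf j(\eps)\ne0$, such a deformation has free coordinates
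\[
\eta|_{I^\eps},\qquad\xi^+,\qquad\operatorname{diag}\Xi^-,
\]
where $\Xi^-$ is the matrix of $\xi^-$. We use them to define the volume on $\K_\eps$.

\begin{Lemma}\label{lem:cutoff}
As $\eps\to0$, we have $\det(\Q;\K_\eps/\fb)\sim\eps^{N^2+N}J_\eps$.
\end{Lemma}

\begin{proof}
Identify $\K_\eps/\fb$ with the subspace $\xi^+=0$. Then $g$ is constant on $(0,\eps)$ and zero on $(1-\eps,1)$. Let $u(S,t)$ be the expected sum of $g_k(x^k_j)$ over the points to the right of $t$, given the state $S$ at time $t$. It satisfies
\[
-u'=\sum_k\gamma_k\,(g_k+\nabla_ku),\qquad u(\cdot,1-\eps)=0.
\]
On $I^\eps$, put $a_k=g_k+\E_k\nabla_ku$. The definition of $A$ gives
\begin{equation}\label{eq:dual}
\langle xA,u\rangle+\langle x,u'\rangle=-\sum_kk\,r_k(x)\,a_k.
\end{equation}
Apply this to \eqref{eq:SDE}. It shows that the inner product of $r(X)$ and $a$ equals $\int\langle dM,u\rangle$. Hence $(a,\mathcal C_\eps a)=\int_{I^\eps}\sum_kk\Var_k(\nabla_ku)\,dt$.

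The conditional expectation of $\sum g_k(x^k_j)$ given the past is a martingale. It jumps by $g_k+\nabla_ku$ at a move of type $k$. Its value at time $\eps$ is a function $F$ of the state. Therefore
\[
\Q(\xi)=\Sigma(g)=\Var F+\int_{I^\eps}\sum_kk\,\E_k(g_k+\nabla_ku)^2\,dt=\Var F+(a,(1+\mathcal C_\eps)a).
\]
Write $F(S)=F(\varnothing)+\sum_{k\in S}\beta_k+\tilde F(S)$, where $\tilde F$ vanishes for $|S|\le1$. Explicitly,
\[
\beta_k=\Xi^-_{N-k,N-k}+u(\{k\},\eps)-u(\varnothing,\eps).
\]
For $x\in\mathcal X$ we have $\langle x,\tilde F\rangle=\langle x,u(\cdot,\eps)\rangle$. By \eqref{eq:dual}, this is the inner product of $r(x\Phi(\eps,\cdot))$ and $a$. So \eqref{eq:initial} gives $|\tilde F|\le C\eps^{-1/2}\|a\|_{I^\eps}$. At time $\eps$, each singleton has probability $\eps+O(\eps^3)$, and the exceptional states have probability $O(\eps^3)$. Thus
\[
\bigl|\Var F-\eps|\beta|^2\bigr|\le C\eps\bigl(\eps|\beta|^2+\|a\|_{I^\eps}^2\bigr).
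\]
The form on the left has bounded rank. So in the coordinates $(a,\beta)$, the determinant of $\Q$ is $(1+O(\eps))\,\eps^N\det(1+\mathcal C_\eps)$.

The change of coordinates $(\eta,\operatorname{diag}\Xi^-)\mapsto(a,\beta)$ is block triangular, and its finite block is unimodular. Its other block is the composition $\eta\mapsto g\mapsto a$ of two maps of the form $1+\mathcal V$. For the first map, \eqref{eq:control} gives the diagonal trace $-\tr\mathsf C\mathsf B$. This equals $(\log\mathsf j)'$, by Liouville's formula for the equation $\zeta'=(\mathsf R-\mathsf B\mathsf C)\zeta$, which expresses $g=0$. Its integral over $I^\eps$ vanishes, since $\mathsf j(\eps)=\mathsf j(1-\eps)$. For the second map, the diagonal trace is $\sum_k\E_k\nabla_k\gamma_k=-2\kappa$. Diagonal traces add under composition.

Both $\|a\|^2_{I^\eps}$ and $\|\eta\|^2_{I^\eps}$ differ from $\Q$ by trace class forms. So \eqref{eq:volterra} applies, and the change of coordinates contributes the factor $\exp(-2\int_{I^\eps}\kappa)$.
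\end{proof}

\begin{Lemma}\label{lem:gram}
As $\eps\to0$, the determinant of the form $\|\eta\|^2_{(0,\eps)}$ on $\fb$ is asymptotic to $\eps^{(N^2+N)/2}\,\mathsf j(\eps)$. The same holds for $\|\eta\|^2_{(1-\eps,1)}$.
\end{Lemma}

\begin{proof}
Take $Z(0)=\mathsf E_{l,l+d}$, where $d\ge0$ and $0\le l<N-d$. The matrix $\mathsf A$ has ones on the subdiagonal and zeros below it. Expanding $e^{-t\mathsf A}Z(0)e^{t\mathsf A}$, we get $\zeta=O(t^{d+1})$ and $Z_{ii}=(-1)^{i-l}\binom d{i-l}t^d/d!+O(t^{d+1})$. Therefore
\[
\eta_{N-i}=\frac{t^d}{d!}\,\sigma_{d,l}(i)+O(t^{d+1}),\qquad\sigma_{d,l}(i)=(-1)^{i-l}\binom{d+1}{i-l}.
\]
By periodicity, the same expansion describes the right end, so we treat only the left one.

Regard $\sigma_{d,l}$ as a function on $\{0,\dots,N\}$, where the point $i$ has weight $N-i$. For fixed $d$, these functions form a basis of the annihilator of the polynomials of degree at most $d$, for the unweighted pairing. Their spans decrease with $d$. So, after rescaling $t$ by $\eps$, a unitriangular change of basis replaces $t^d$ by the monic Legendre polynomial on $[0,1]$. That polynomial has squared norm $d!^4/((2d)!\,(2d+1)!)$. The determinant is thus asymptotic to
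\begin{equation}\label{eq:gram}
\prod_{d=0}^{N-1}\Bigl(\frac{\eps^{2d+1}d!^2}{(2d)!\,(2d+1)!}\Bigr)^{N-d}\Gamma_d,
\end{equation}
where $\Gamma_d$ is the weighted Gram determinant of the functions $\sigma_{d,l}$.

Write $V(Y)$ for the Vandermonde product of a set $Y$. By duality of complementary minors, the maximal minor of $(\sigma_{d,l}(i))$ that omits a set $Y$ of $d+1$ points is $\pm V(Y)/\prod_{j\le d}j!$. The normalization is fixed by $Y=\{0,\dots,d\}$. In the Cauchy--Binet formula, only the sets containing the point of weight zero contribute. Labeling the remaining points by their weights, we obtain
\[
\Gamma_d=\frac{N!}{\prod_{j\le d}j!^2}\sum_{\substack{Y\subseteq[N]\\|Y|=d}}V(Y)^2\prod_{k\in Y}k
=N!\prod_{j=0}^{d-1}\frac{j!^2\,(N+j+1)!}{(2j+1)!\,(2j+2)!\,(N-1-j)!}.
\]
Here the sum is the product of the squared norms of the first $d$ monic orthogonal polynomials for the weight $k$ on $[N]$. These are Hahn polynomials with parameters $(1,0)$. Their squared norms are $\frac{j!^2(j+1)!^2(N+j+1)!}{(2j+1)!\,(2j+2)!\,(N-1-j)!}$ \cite[Section~9.5]{KLS}.

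Now collect the powers of $m!$ in \eqref{eq:gram}, for $2\le m<2N$. The factorials of $2d$, $2d+1$, $2j+1$ and $2j+2$ give the exponent $-(2N-m)$. For $m\ge N$, this cancels against $N!$ and $(N+j+1)!$. For $m<N$, the total exponent is
\[
(4N-4m-2)-(2N-m)-m=2N-4m-2.
\]
Finally, $\prod_{m<N}m!^{2N-4m-2}=\prod_kk^{-2k(N-k)}$ and $\sum_d(2d+1)(N-d)=\frac{N^2+N}2+2\sum_kk(N-k)$. Comparing with the formula for $\mathsf j(\eps)$ completes the proof.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply \eqref{eq:schur} to the form $\mathcal N$ and the subspace $\K_0(I^\eps)\subset\K_\eps$. The quotient has the coordinates $\zeta(\eps)$, $\operatorname{diag}\Xi^-$ and $\xi^+$. Passing to $(\xi^-,\xi^+)\in\fb\oplus\fb$ gives
\[
\det(\mathcal N;\K_\eps)=\det(\mathcal N;\K_0(I^\eps))\;\mathsf j(\eps)^{-2}\det(\bar{\mathcal N};\fb\oplus\fb).
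\]
The first factor is the Gram determinant of the $b$ functionals $\eta\mapsto\int_{I^\eps}e^{(\eps-t)\mathsf R}\mathsf B\eta\,dt$. So it tends to $\det(\mathcal N;\K_0)$.

The form $\bar{\mathcal N}$ is the sum of the two forms in Lemma~\ref{lem:gram} and the least cost of joining $\zeta(\eps)$ to $\zeta(1-\eps)$. This cost is $O(|\zeta(\eps)|^2+|\zeta(1-\eps)|^2)$. By \eqref{eq:control} and the Cauchy--Schwarz inequality, it is $O(\eps)$ times the sum of those two forms. Hence
\[
\det(\mathcal N;\K_\eps)\sim\eps^{N^2+N}\det(\mathcal N;\K_0).
\]
Dividing by $\det(\mathcal N;\fb)$ gives the same relation for the quotients by $\fb$.

As $\eps\to0$, the spaces $\K_\eps/\fb$ increase to a dense subspace of $\K_0/\fb$. Compressions of a trace class operator to such subspaces converge in trace norm. So the relative determinant $\det(\Q/\bar{\mathcal N})$ on $\K_\eps/\fb$ converges to its value on $\K_0/\fb$. We conclude that $\det(\Q;\K_\eps/\fb)\sim\eps^{N^2+N}J$.

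By Lemma~\ref{lem:cutoff}, $J_\eps\to J$. By Proposition~\ref{prop:gauss}, $\E w_n\to J^{-1/2}>0$. Proposition~\ref{prop:exact} and Stirling's formula now give the stated asymptotics with $C_N=(2\pi)^b(N!\,J)^{-1/2}$. Lemma~\ref{lem:J} turns this into the product formula, and \eqref{eq:conv} gives the estimate for its factors.
\end{proof}

\section{Small depths}\label{sec:small}

For $m\ge N$, the determinant $D_N(m)$ is an even rational function of $m$. So $C_N$ can be evaluated by Euler's product $\prod_{m\ge1}(1-x^2/m^2)=\sin(\pi x)/(\pi x)$.

For $N=2$ we have $\rho_2=\pi^{-2}$, $D_2(1)=4/3$, and $D_2(m)=2m^2(m^2-1)/(m^2-\frac14)$ for $m\ge2$. This gives $C_2=8/\pi$, in agreement with $T_2(n)=n!\,H_n$.

\begin{proof}[Proof of Corollary~\ref{cor:three}]
We have $\rho_3=(2\pi)^{-4}$, $D_3(1)=3/2$, $D_3(2)=20$, and
\[
D_3(m)=\tfrac32\,m^2(m^2-4)\bigl(m^2-\tfrac23\bigr)\qquad(m\ge3).
\]
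Since $\prod_{m\ge3}(1-4/m^2)=1/6$, we obtain
\[
C_3=\frac12\cdot\frac{24}5\cdot6\cdot\Bigl(1-\frac23\Bigr)\Bigl(1-\frac16\Bigr)\frac{\pi\sqrt{2/3}}{\sin(\pi\sqrt{2/3})}=\frac{4\pi\sqrt{2/3}}{\sin(\pi\sqrt{2/3})}.\qedhere
\]
\end{proof}

For $N=4$ we have $\rho_4=1/(576\pi^8)$. The values $D_4(1),D_4(2),D_4(3)$ are $\frac85,\frac{288}7,\frac{35712}7$, and for $m\ge4$
\[
D_4(m)=\frac{m^4(m^2-1)^2(m^2-4)(m^2-9)(m^2-\frac52)(m^2-\frac54)}{6(m^2-\frac14)(m^2-\frac94)}.
\]
This leads to
\[
C_4=\frac{2860\sqrt2}{27\sin(\pi\sqrt{5/2})\sin(\pi\sqrt{5/4})}\approx427.2.
\]

The exact counts in \cite[Table~1]{BP} provide a numerical check, which plays no part in the proofs. Let
\[
\tau_n=\Bigl(\frac{(2\pi)^{4n}\,T_3(n)}{n!\,(2n)!\,(3n)!}\Bigr)^{1/3}.
\]
Corollary~\ref{cor:three} says that $\tau_n/n\to C_3^{1/3}\approx2.660$. The increments of $\tau_n$ are already close to this slope:
\[
\begin{array}{c|cccc}
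n&3&4&5&6\\\hline
T_3(n)&528&191232&257794560&1012737392640\\
\tau_n-\tau_{n-1}&2.590&2.608&2.635&2.646
\end{array}
\]

\begin{thebibliography}{99}

\bibitem{ABW} A.~Aggarwal, A.~Borodin, M.~Wheeler, Coloured corner processes from asymptotics of LLT polynomials, arXiv:2309.05970.

\bibitem{AW} M.~Aizenman, S.~Warzel, On the ubiquity of the Cauchy distribution in spectral problems, arXiv:1312.7769.

\bibitem{Bar} Yu.~Baryshnikov, GUEs and queues, \emph{Probab. Theory Related Fields} \textbf{119} (2001), 256--274.

\bibitem{BP} N.~Blitvi\'c, L.~Petrov, Colored interlacing triangles and Genocchi medians, \emph{SIGMA} \textbf{22} (2026), 081, arXiv:2602.04390.

\bibitem{dB} N.~G.~de Bruijn, On some multiple integrals involving determinants, \emph{J. Indian Math. Soc.} \textbf{19} (1955), 133--151.

\bibitem{DLP} D.~Duan, H.~Lyu, W.~Powell, Poisson contingency tables, Gibbs permutations, and entropic optimal transport, arXiv:2610.14616.

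\bibitem{EK} S.~N.~Ethier, T.~G.~Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem{For} P.~J.~Forrester, \emph{Log-Gases and Random Matrices}, Princeton University Press, 2010.

\bibitem{GG} C.~Gaetz, Y.~Gao, Interlacing triangles, Schubert puzzles, and graph colorings, arXiv:2408.07863.

\bibitem{KS} S.~Karlin, W.~J.~Studden, \emph{Tchebycheff Systems: With Applications in Analysis and Statistics}, Interscience, 1966.

\bibitem{KLS} R.~Koekoek, P.~A.~Lesky, R.~F.~Swarttouw, \emph{Hypergeometric Orthogonal Polynomials and Their $q$-Analogues}, Springer, 2010.

\bibitem{OEIS} OEIS Foundation, \emph{The On-Line Encyclopedia of Integer Sequences}, oeis.org.

\bibitem{Pal} S.~Pal, Limiting partition function for the Mallows model: a conjecture and partial evidence, arXiv:2406.18855.

\bibitem{Sch} I.~J.~Schoenberg, An isoperimetric inequality for closed curves convex in even-dimensional Euclidean spaces, \emph{Acta Math.} \textbf{91} (1954), 143--164.

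\bibitem{Sim} B.~Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., American Mathematical Society, 2005.

\bibitem{Tri} R.~Tripathi, On the partition function of a class of Mallows model, arXiv:2605.03647.

\end{thebibliography}

\end{document}
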